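\documentclass[12pt]{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}

\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\tr}{tr}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\du}{\mathrm{d}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\bt}{\mathbf{t}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{A Variational Construction of Standard Maps\\
       with Prescribed Actions and Lyapunov Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Y.~Li constructed analytic standard maps with an invariant curve for which the
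actions, or the Lyapunov exponents, of infinitely many nearby periodic orbits take
prescribed values. We give a short proof of this theorem that uses no normal forms.
The action on $(p,q)$-periodic configurations is reduced to an even, $1/q$-periodic
holomorphic function of one variable. Periodicity turns a polynomial error bound for
this function into an exponentially small bound for the error in its first harmonic,
which controls the action, the Lyapunov exponent and the minimality of the orbit.
The argument also lowers the exponent in the arithmetic hypotheses from $70$ to $5$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A smooth function $V$ on $\T=\R/\Z$, the \emph{potential}, defines the
\emph{standard map}
\begin{equation*}
  \sF(x,y)=\bigl(x+y+\dot V(x),\ y+\dot V(x)\bigr)
\end{equation*}
of the cylinder $\T\times\R$. On the universal cover, its orbits are the sequences
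$(x_k,\,x_k-x_{k-1})$ for which
\begin{equation}\label{eq:EL}
  x_{k+1}-2x_k+x_{k-1}=\dot V(x_k).
\end{equation}
Let $p$ and $q>0$ be coprime. A \emph{$(p,q)$-configuration} is a sequence
$(x_k)_{k\in\Z}$ with $x_{k+q}=x_k+p$, and its \emph{symplectic action} is
\begin{equation*}
  \sum_{k=0}^{q-1}\Bigl[\frac12(x_{k+1}-x_k)^2+V(x_k)\Bigr].
\end{equation*}
The critical points of the action are the configurations that solve \eqref{eq:EL}.
We call them \emph{$(p,q)$-orbits}, and we identify two of them if they differ by a
shift of the index and an integer translation. A $(p,q)$-orbit of least action is
\emph{minimal}. As in \cite{Li}, the \emph{Lyapunov exponent} of a $(p,q)$-orbit is
the number $\det(\du\sF^q-\id)$, evaluated at any of its points.

This paper gives a short proof of the results of Li \cite{Li}. The first of them
says that infinitely many actions or exponents need not determine the map.

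\begin{theorem}\label{thm:deform}
  Some nontrivial analytic family $(\sF_\tau)$ of standard maps carries infinitely
  many distinct periodic orbits that are analytic in $\tau$ and whose actions do not
  depend on $\tau$. There is also such a family for Lyapunov exponents.
\end{theorem}

The second concerns Mather's beta function $\beta_V$, whose value at $p/q$ is the
action of a minimal $(p,q)$-orbit divided by $q$.

\begin{theorem}\label{thm:beta}
  Suppose that $\omega$ is irrational and that
  $|\omega-p/q|\le q^{-5}\eu^{-2\pi q}$ has infinitely many coprime solutions. Then
  there are a nontrivial real-analytic family of potentials $(V_\tau)$ and rationals
  $p_j/q_j\to\omega$ such that no $\beta_{V_\tau}(p_j/q_j)$ depends on $\tau$.
\end{theorem}

Both follow from the main theorem. In it, $h^*$ is the average of a function $h$ on
$\T$, $h^\pm=h(\cdot\pm\omega)$, and $\|h\|=\sum_k|\hat h_k|\eu^{2\pi|k|}$. To a
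function $\phi$ we attach
\begin{equation}\label{eq:f1}
  f_1=\frac1{(1+\dot\phi)(1+\dot\phi^+)}-1 .
\end{equation}

\begin{theorem}\label{thm:main}
  There is an absolute constant $q_*$ with the following property. Let $\omega$ be
  irrational, let $(p_j,q_j)_{j\ge1}$ be coprime pairs with $q_1\ge q_*$ and
  $q_{j+1}>4q_j$, and put $\delta_j=p_j/q_j-\omega$.

  In each of the two cases below there are real-analytic maps
  $\alpha\mapsto\phi_\alpha$ and $\alpha\mapsto V_\alpha$, defined on the real
  sequences $\alpha=(\alpha_j)_{j\ge1}$ with $\sup_j|\alpha_j|<1/2$, whose values are
  real-analytic functions on $\T$ with $\|\dddot\phi_\alpha\|\le1$ and
  \begin{equation}\label{eq:V}
    \dot V_\alpha\bigl(t+\phi_\alpha(t)\bigr)
      =\phi_\alpha(t+\omega)-2\phi_\alpha(t)+\phi_\alpha(t-\omega).
  \end{equation}
  The averages $f_1^*$ and $(\phi_\alpha\dot\phi_\alpha^+)^*$ are independent of
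  $\alpha$. For each $j$, the standard map of $V_\alpha$ has a unique minimal
  $(p_j,q_j)$-orbit $\xi_j$, which is analytic in $\alpha$ and has the stated
  property.
  \begin{enumerate}
    \item If $|\delta_j|\le q_j^{-5}$ for all $j$, the Lyapunov exponent of $\xi_j$
    is
    \begin{equation}\label{eq:main lyap}
      -(2+\alpha_j)\,q_j\delta_j^2\,\eu^{-2\pi q_j}.
    \end{equation}
    \item If $|\delta_j|\le q_j^{-5}\eu^{-2\pi q_j}$ for all $j$, the symplectic
    action of $\xi_j$ is
    \begin{equation}\label{eq:main action}
      \frac{q_j\delta_j^2}{2(1+f_1^*)}
      \biggl[1-\frac{(2+\alpha_j)\eu^{-2\pi q_j}}{2\pi^2q_j^3}\biggr]
      +\bigl[\omega-(\phi_\alpha\dot\phi_\alpha^+)^*\bigr]p_j .
    \end{equation}
  \end{enumerate}
\end{theorem}

This contains \cite[Theorem~1.3]{Li}. There the exponent is $70$ instead of $5$, the
bound on $|\alpha_j|$ is $1/4$ in part (1) and an unspecified $\epsilon_0>0$ in part
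(2), and minimality and constancy of the averages are asserted in part (2) only.

Analyticity in $\alpha$ is meant in the strong sense: all objects extend
holomorphically to the ball of radius $1/2$ in the complex space $\ell^\infty$, where
\eqref{eq:main lyap} and \eqref{eq:main action} continue to hold. The function
$\phi_\alpha$ is odd, and its only frequencies are $\pm1$, $\pm2$ and the $\pm q_j$.

Section~\ref{sec:background} discusses earlier work, and Section~\ref{sec:outline}
deduces Theorems~\ref{thm:deform} and~\ref{thm:beta} and sketches the argument.
Sections~\ref{sec:notation} and~\ref{sec:curve} are preparatory. The key statement is
Theorem~\ref{thm:red} in Section~\ref{sec:red}. We derive Theorem~\ref{thm:main} from
it in Sections~\ref{sec:coeff} and~\ref{sec:end}, and prove it in
Section~\ref{sec:red proof}.

\section{Motivation and background}\label{sec:background}

\paragraph{Spectral rigidity.}
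Data attached to a sequence of periodic orbits can rule out deformations, as in the
theorem of De Simoi, Kaloshin and Wei \cite{DKW} on symmetric, nearly circular
billiards. At Diophantine frequencies, rigidity properties of the beta function were
recently obtained by Helfter \cite{Helfter} for standard maps and by Fierobe,
Kaloshin and Trujillo \cite{FKT} for billiard-like maps. Li's theorem is a
flexibility statement at Liouville frequencies. See \cite[Section~2]{Li} for a
survey.

\paragraph{Exponential smallness by normal forms.}
Near an analytic invariant curve, residues and action differences of periodic orbits
are exponentially small. Upper bounds are due to MacKay \cite{MacKay} for Diophantine
curves and to Mart\'in, Ram\'irez-Ros and Tamarit-Sariol \cite{MRT} for resonant
ones. Theorem~\ref{thm:main} needs asymptotics as well. Li obtains them from a
resonant normal form in the spirit of \cite{MRT}, built from an explicit change of
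coordinates followed by about $q$ averaging steps. The normal forms are then
prescribed by a fixed point argument in a function space, the orbits are found by
perturbation, and the spectral data and the two averages are corrected by a second
fixed point argument and the implicit function theorem. The proof below replaces this
scheme by one contraction in $\C^q$ and one in $\ell^\infty$.

Several ideas are taken from \cite{Li}: the parametrization of potentials by $\phi$,
the lacunary ansatz and the role of $f_1$, the use of low frequencies to fix the two
averages, and the inversion of a near-identity holomorphic map of $\ell^\infty$.
Whatever we need of them is proved here.

\paragraph{Variational methods.}
The remaining tools are classical. The function $E$ of Section~\ref{sec:curve} is a
discrete Weierstrass excess function; see \cite{Siburg} for the variational theory of
twist maps. The reduced action comes from a Lyapunov--Schmidt reduction, as used for
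orbits of long period in \cite{BBV}. Constrained critical points of the action also
appear as the pseudo-orbits of Hudson and Dewar \cite{HD}. Our formula for the
Lyapunov exponent is a form of the discrete Hill formula \cite{MM,BT}, and we derive
it with the substitution that Levi and Moser \cite{LM} use to factor the linearized
equation. None of these papers is needed to follow the proof.

\section{An outline of the proof}\label{sec:outline}

To obtain Theorems~\ref{thm:deform} and~\ref{thm:beta}, take $\omega$ as in
Theorem~\ref{thm:beta}; such numbers form a residual set. Choose among its
approximants a sequence with $q_1\ge q_*$ and $q_{j+1}>4q_j$, and apply either part
of Theorem~\ref{thm:main} with $\alpha=(\tau,0,0,\dots)$. For $j\ge2$ the exponent,
respectively the action, of the minimal orbit $\xi_j$ is constant in $\tau$, and
these orbits have different periods. For $j=1$ it is strictly monotone in $\tau$.
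Hence no two potentials in the family are related by a translation and an additive
constant, and the family is nontrivial.

Theorem~\ref{thm:main} is proved in four steps. Write $\delta=p/q-\omega$.

\medskip
\noindent\textbf{Step 1. The action near the invariant curve.}
Put $x_k=t_k+\phi(t_k)$ and $s_k=t_{k+1}-t_k-\omega$. Up to a constant, the action is
approximately $\frac12\sum s_k^2/(1+f_1(t_k))$, and $\sum s_k=q\delta$.

\medskip
\noindent\textbf{Step 2. Reduction to one variable.}
Fix the mean $\theta$ of $t_k-kp/q$ and extremize over the other variables. This
gives a function $A(\theta)$ whose leading term is explicit. Since the constraint
treats all indices alike, $A$ is \emph{exactly} $1/q$-periodic. If $\phi$ is odd,
then $A$ is even, so that $\theta=0$ gives an orbit. Its action is read from $A(0)$
and its Lyapunov exponent from $\ddot A(0)$.

\medskip
\noindent\textbf{Step 3. The first harmonic.}
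The relative error in Step~2 is $O(q|\delta|)$ on the strip $|\Im\theta|<1-1/q$. The
lowest nonzero frequency of $A$ is $q$, so the effect of this error on the
nonconstant part of $A$ gains a factor $\eu^{-2\pi q}$. This takes the place of
averaging, and shows that the first harmonic of $A$ is essentially a multiple of
$\hat\phi_q$.

\medskip
\noindent\textbf{Step 4. Inversion.}
After rescaling, the map from the Fourier coefficients of $\phi$ to the spectral data
and the two averages is uniformly close to the identity on a ball of $\ell^\infty$.
It therefore takes every value in a smaller ball.

\section{Notations and basic definitions}\label{sec:notation}

The constants in $O(\cdot)$ and $\lesssim$ are absolute, and ``large'' means larger
than an absolute constant. We write $\T_a$ for the strip $|\Im t|<a$ in $\C$, and
regard functions on $\T$ as $1$-periodic functions. If $\|h\|<\infty$, then $h$ is
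holomorphic on $\T_1$ and bounded there by $\|h\|$. The norm is submultiplicative
(Lemma~\ref{lem:product}). We also use
\begin{equation*}
  [h]=\sup_{k\in\Z}|k|^3\eu^{2\pi|k|}|\hat h_k|,
  \qquad
  \langle h\rangle_q(\theta)=\frac1q\sum_{k=0}^{q-1}h\Bigl(\theta+\frac kq\Bigr)
     =\sum_{n\in\Z}\hat h_{nq}\eu^{2\pi\iu nq\theta}.
\end{equation*}
If $h$ is holomorphic and bounded by $K$ on $\T_a$, shifting the contour of
integration gives
\begin{equation}\label{eq:decay}
  |\hat h_k|\le K\eu^{-2\pi a|k|}.
\end{equation}

Let $\CU$ be the open unit ball in the Banach space of odd, complex-valued,
$1$-periodic functions $\phi$, normed by $\|\dddot\phi\|$. For $\phi\in\CU$,
\begin{equation}\label{eq:small}
  \|\phi\|,\ \|\dot\phi\|\le\frac1{39},\qquad \|\ddot\phi\|\le1,\qquad
  \|f_1\|\le(1-\|\dot\phi\|)^{-2}-1\le\frac1{10}.
\end{equation}

For a finite or infinite sequence $z$, the symbol $|z|$ is the supremum norm. A
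vector $z\in\C^q$ is indexed by $\Z/q\Z$, and $\bar z$ is the \emph{mean} of its
entries; complex conjugation is never used. Products of vectors are taken entrywise.

Holomorphic maps between Banach spaces are understood in the Fr\'echet sense. We use
two standard consequences of Cauchy's estimate: uniform limits of holomorphic maps
are holomorphic, and so is a bounded map into $\ell^\infty$ with holomorphic
coordinates.

\section{Invariant curves and the action in adapted coordinates}\label{sec:curve}

Fix $\phi\in\CU$ and put $u=\id+\phi$. By \eqref{eq:small}, $u$ is injective on
$\T_1$. Its image contains $\T_{1/2}$, because for $x\in\T_{1/2}$ the map
$t\mapsto x-\phi(t)$ is a contraction of the disc $|t-x|\le1/4$. This also shows that
$u^{-1}(x)$ is holomorphic in $(x,\phi)\in\T_{1/2}\times\CU$.

Let $G$ be a primitive of the periodic function
$\dot u\,(u-u^-)=(1+\dot\phi)(\omega+\phi-\phi^-)$. Then
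\begin{equation*}
  G(t+1)-G(t)=\lambda,\qquad\text{where}\quad\lambda:=\omega-(\phi\dot\phi^+)^*.
\end{equation*}
Define the potential $V=V_\phi$ on $u(\T_1)$ by
\begin{equation}\label{eq:V def}
  V\circ u=G^+-G-\tfrac12(u^+-u)^2 .
\end{equation}
It is $1$-periodic, holomorphic in $(x,\phi)$, and real when $\phi$ is real. The
derivative of the right-hand side is $\dot u\,(u^+-2u+u^-)$, so $V$ satisfies
\eqref{eq:V}. In other words, $(u(t+k\omega))_k$ solves \eqref{eq:EL} for every $t$,
and these orbits fill an invariant curve. For complex $\phi$, orbits, actions and
exponents are defined by the same formulas as for real $\phi$.

For $t,\,t+s\in\T_1$ define
\begin{equation}\label{eq:E}
\begin{aligned}
  E(t,s)&=\int_0^s\dot u(t+\omega+r)\bigl(u(t+r)-u(t)\bigr)\,\du r\\
  &=s^2\iint_{0\le r\le r'\le1}\dot u(t+rs)\,\dot u(t+\omega+r's)\,\du r\,\du r'.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:excess}
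  Let $(t_k)$ be a $(p,q)$-configuration in $\T_1$, and put
  $s_k=t_{k+1}-t_k-\omega$. The action of the configuration $x_k=u(t_k)$ is
  $W+\lambda p$, where
  \begin{equation*}
    W=\sum_{k=0}^{q-1}E(t_k,s_k).
  \end{equation*}
\end{lemma}

\begin{proof}
  With $t'=t+\omega+s$ we have
  \begin{equation*}
    \tfrac12\bigl(u(t')-u(t)\bigr)^2+V(u(t))=E(t,s)+G(t')-G(t).
  \end{equation*}
  Indeed, this is \eqref{eq:V def} when $s=0$, and both sides have $s$-derivative
  $\dot u(t')(u(t')-u(t))$. Sum over one period.
\end{proof}

The double integral in \eqref{eq:E}, together with \eqref{eq:small}, gives three
facts:
\begin{align}
  E(t,s)&=\frac{s^2}{2(1+f_1(\theta))}+O\bigl(|s|^2(|t-\theta|+|s|)\bigr)
     &&\text{for }\theta\in\T_1,\label{eq:E approx}\\
  E(t,s)&\ge s^2/4 &&\text{for real }\phi,\ t,\ s,\label{eq:E pos}\\
  E(t,s)&=E(-t-\omega-s,\,s).\label{eq:E sym}
\end{align}
For the last one, use that $\dot u$ is even and substitute
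$(r,r')\mapsto(1-r',1-r)$.

\section{The reduced action}\label{sec:red}

Everything we need to know about periodic orbits is contained in the next theorem,
which is proved in Section~\ref{sec:red proof}.

\begin{theorem}\label{thm:red}
  Let $p,q$ be coprime with $q$ large, and suppose that $\delta=p/q-\omega$ satisfies
  $0<|\delta|\le q^{-5}$. For $\phi\in\CU$ there are a holomorphic function $A$ on
  $\T_{1-1/q}$ and a $(p,q)$-orbit $\xi$ in $\T_{1/2}$ for the potential $V_\phi$,
  both holomorphic in $\phi$, with the following properties.
  \begin{enumerate}
    \item The function $A$ is even and $1/q$-periodic, and on $\T_{1-1/q}$
    \begin{equation}\label{eq:A approx}
      A=\frac{q\delta^2}2\biggl(\frac1{\langle1+f_1\rangle_q}+O(q|\delta|)\biggr).
    \end{equation}
    \item The action of $\xi$ is $A(0)+\lambda p$.
    \item The Lyapunov exponent of $\xi$ is
    $-q\ddot A(0)\bigl(1+O(\|\dot\phi\|+q|\delta|)\bigr)$.
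    \item Let $\phi$ be real. Then $\xi$ is real and $A$ is real on $\R$. If moreover
    $A(\theta)>A(0)$ for all real $\theta\notin q^{-1}\Z$, then $\xi$ is the unique
    minimal $(p,q)$-orbit.
  \end{enumerate}
\end{theorem}

We call $A$ the \emph{reduced action}.

\section{Controlling the resonant coefficients}\label{sec:coeff}

Let $\omega$ and $(p_j,q_j)$ be as in Theorem~\ref{thm:main}, so that
$|\delta_j|\le q_j^{-5}$ in both cases. Let $J=\{-2,-1\}\cup\{1,2,\dots\}$, let $\CB$
be the open unit ball of the complex space $\ell^\infty(J)$, and put
\begin{equation*}
  \varepsilon_j=\frac{\eu^{-2\pi q_j}}{4\pi^2q_j^3}\qquad(j\ge1).
\end{equation*}
For $\sigma\in\CB$, let $\phi=\phi^\sigma$ be the odd function whose derivative is
\begin{equation}\label{eq:ansatz}
  g(t)=q_1^{-6}\sum_{k=1}^2\sqrt{2+\sigma_{-k}}\,\cos2\pi kt
       -\sum_{j\ge1}(2+\sigma_j)\,\varepsilon_j\cos2\pi q_jt ,
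\end{equation}
with the principal square root. Since $\sum_j1/q_j\le4/(3q_1)$, we have
\begin{equation}\label{eq:g norms}
  \|\dddot\phi\|\le O(q_1^{-6})+\sum_{j\ge1}\frac3{q_j}\le\frac5{q_1},\qquad
  \|g\|\lesssim q_1^{-3},\qquad [g]\lesssim1 .
\end{equation}
Thus $\sigma\mapsto\phi^\sigma$ is a holomorphic map $\CB\to\CU$, and
$f_1^*=O(q_1^{-3})$ by \eqref{eq:small}. Theorem~\ref{thm:red} provides a reduced
action $A_j$ and an orbit $\xi_j$ for each pair $(p_j,q_j)$.

The parameter $\sigma_j$ governs the first harmonic of $A_j$.

\begin{lemma}\label{lem:harmonics}
  Fix $j\ge1$ and write $q=q_j$, $\delta=\delta_j$. Then
  $A_j(\theta)=\frac12q\delta^2\sum_{n\ge0}B_n\cos2\pi nq\theta$, where
  \begin{gather*}
    B_0=\frac1{1+f_1^*}+O\bigl(q|\delta|+\eu^{-4\pi q}\bigr),\qquad
    B_1=-2\varepsilon_j\bigl(2+\sigma_j+O(1/q_1)\bigr),\\
    \sum_{n\ge2}n^2|B_n|\lesssim\eu^{-4\pi q}.
  \end{gather*}
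\end{lemma}

\begin{proof}
  The expansion exists because $A_j$ is even and $1/q$-periodic. By
  \eqref{eq:A approx} and \eqref{eq:decay}, $|B_n|\lesssim\eu^{-2\pi n(q-1)}$, which
  gives the last estimate.

  Write $\hat f_k$ for the Fourier coefficients of $f_1$. The expansion of
  \eqref{eq:f1} in powers of $g$ and $g^+$ has linear part $-g-g^+$ and $n+1$
  monomials of degree $n$, with coefficients $\pm1$. By Lemma~\ref{lem:product} and
  \eqref{eq:g norms},
  \begin{equation*}
    [f_1+g+g^+]\le\sum_{n\ge2}(n+1)\,n^4\,[g]\,\|g\|^{n-1}\lesssim q_1^{-3}.
  \end{equation*}
  Since $\hat g_q=-(2+\sigma_j)\varepsilon_j/2$ and
  $\eu^{2\pi\iu q\omega}=\eu^{-2\pi\iu q\delta}=1+O(q^{-4})$, it follows that
  \begin{equation}\label{eq:fq}
    \hat f_q=-(1+\eu^{2\pi\iu q\omega})\hat g_q+O(q_1^{-3}\varepsilon_j)
            =\varepsilon_j\bigl(2+\sigma_j+O(1/q_1)\bigr).
  \end{equation}
  For real $\theta$, the bound $|\hat f_k|\le\eu^{-2\pi|k|}$ gives
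  \begin{equation*}
    \frac1{\langle1+f_1\rangle_q(\theta)}
    =\frac1{1+f_1^*}
     -\frac{\hat f_q\eu^{2\pi\iu q\theta}+\hat f_{-q}\eu^{-2\pi\iu q\theta}}
           {(1+f_1^*)^2}
     +O(\eu^{-4\pi q}).
  \end{equation*}
  Averaging \eqref{eq:A approx} now yields the formula for $B_0$. The remainder
  $O(q|\delta|)$ in \eqref{eq:A approx} is holomorphic on $\T_{1-1/q}$, so by
  \eqref{eq:decay} its $q$th Fourier coefficient is
  $O(q|\delta|\eu^{-2\pi q})=O(\varepsilon_j/q)$. Therefore
  $B_1/2=-\hat f_q/(1+f_1^*)^2+O(\varepsilon_j/q)$, and \eqref{eq:fq} finishes the
  proof.
\end{proof}

The parameters $\sigma_{-1}$ and $\sigma_{-2}$ govern the two averages.

\begin{lemma}\label{lem:averages}
  There is an invertible real $2\times2$ matrix $M$, depending only on $\omega$, such
  that
  \begin{equation*}
    q_1^{12}M^{-1}\begin{pmatrix}f_1^*\\(\phi\dot\phi^+)^*\end{pmatrix}
    =\begin{pmatrix}2+\sigma_{-1}\\2+\sigma_{-2}\end{pmatrix}+O(1/q_1).
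  \end{equation*}
\end{lemma}

\begin{proof}
  On $\R$, the first term of \eqref{eq:ansatz} is $O(q_1^{-6})$ and the second is
  $O(\eu^{-2\pi q_1})$. Hence $f_1^*=(g^2+gg^++(g^+)^2)^*+O(q_1^{-18})$. With
  $\vartheta=2\pi\omega$, orthogonality gives
  \begin{gather*}
    \begin{pmatrix}f_1^*\\(\phi\dot\phi^+)^*\end{pmatrix}
    =q_1^{-12}M\begin{pmatrix}2+\sigma_{-1}\\2+\sigma_{-2}\end{pmatrix}
      +O(q_1^{-18}),\\
    M=\begin{pmatrix}
        \frac12(2+\cos\vartheta)&\frac12(2+\cos2\vartheta)\\[3pt]
        -\frac1{4\pi}\sin\vartheta&-\frac1{8\pi}\sin2\vartheta
      \end{pmatrix},
    \qquad
    \det M=\frac{\sin\vartheta\,(1-\cos\vartheta)^2}{8\pi}.
  \end{gather*}
  As $2p_1/q_1\notin\Z$, we have
  $|\sin\vartheta|\ge\sin(\pi/q_1)-2\pi|\delta_1|\ge1/q_1$. Also
  $1-\cos\vartheta\ge\frac12\sin^2\vartheta$. So $|\det M|\gtrsim q_1^{-5}$ and
  $M^{-1}=O(q_1^5)$, and the lemma follows.
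\end{proof}

\section{Prescribing the data: the end of the proof of
         Theorem~\ref{thm:main}}\label{sec:end}

We collect the quantities to be prescribed into one map $T=(T_j)_{j\in J}$ on $\CB$,
and check that
\begin{equation}\label{eq:near id}
  T_j(\sigma)=\sigma_j+O(1/q_1)\qquad\text{for all }j\in J,\ \sigma\in\CB .
\end{equation}

\paragraph{The averages.}
In both parts of the theorem, let $(2+T_{-1},\,2+T_{-2})^\top$ be the left-hand side
in Lemma~\ref{lem:averages}. That lemma is \eqref{eq:near id} for $j<0$.

\paragraph{Part (1).}
For $j\ge1$, define $T_j$ by writing the Lyapunov exponent of $\xi_j$ as
$-(2+T_j)\,q_j\delta_j^2\eu^{-2\pi q_j}$. By Lemma~\ref{lem:harmonics},
\begin{equation*}
  \ddot A_j(0)=-2\pi^2q_j^3\delta_j^2\sum_{n\ge1}n^2B_n
   =\delta_j^2\eu^{-2\pi q_j}\bigl(2+\sigma_j+O(1/q_1)\bigr).
\end{equation*}
So \eqref{eq:near id} follows from Theorem~\ref{thm:red}(3) and \eqref{eq:g norms}.

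\paragraph{Part (2).}
For $j\ge1$, define $T_j$ instead by
\begin{equation*}
  A_j(0)=\frac{q_j\delta_j^2}{2(1+f_1^*)}\bigl[1-2\varepsilon_j(2+T_j)\bigr].
\end{equation*}
The stronger hypothesis gives $q_j|\delta_j|\lesssim\varepsilon_j/q_j$, so
Lemma~\ref{lem:harmonics} yields
\begin{equation*}
  \frac{2A_j(0)}{q_j\delta_j^2}=\sum_{n\ge0}B_n
   =\frac1{1+f_1^*}-2\varepsilon_j\bigl(2+\sigma_j+O(1/q_1)\bigr).
\end{equation*}
Multiplying by $1+f_1^*=1+O(q_1^{-3})$, we obtain \eqref{eq:near id}.

\paragraph{Inversion.}
In either case $T:\CB\to\ell^\infty(J)$ is bounded with holomorphic coordinates,
hence holomorphic, and it is real on real sequences. For $q_*$ large,
$|T(\sigma)-\sigma|\le1/8$ on $\CB$. By Cauchy's estimate, $T-\id$ is then
$\frac13$-Lipschitz on the closed ball of radius $5/8$.

Given $\alpha$ with $|\alpha|<1/2$, set $\alpha_{-1}=\alpha_{-2}=0$. The map
\begin{equation*}
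  \sigma\longmapsto\alpha+\sigma-T(\sigma)
\end{equation*}
is a contraction of that closed ball. Its fixed point $\sigma(\alpha)$ solves
$T(\sigma)=\alpha$. Being the uniform limit of the iterates of $0$, it is holomorphic
in $\alpha$ and real for real $\alpha$.

Put $\phi_\alpha=\phi^{\sigma(\alpha)}$ and $V_\alpha=V_{\phi_\alpha}$. These
functions and the orbits $\xi_j$ are holomorphic in $\alpha$, equation \eqref{eq:V}
holds, and $\|\dddot\phi_\alpha\|\le1$. The equations $T_{-1}=T_{-2}=0$ say that the
two averages are the entries of $q_1^{-12}M(2,2)^\top$, which does not depend on
$\alpha$. The equation $T_j=\alpha_j$ is \eqref{eq:main lyap} in part (1). In part
(2) it is \eqref{eq:main action}, by Theorem~\ref{thm:red}(2).

\paragraph{Minimality.}
Let $\alpha$ and $\theta$ be real. Since $0\le1-\cos nx\le n^2(1-\cos x)$,
\begin{equation*}
  A_j(\theta)-A_j(0)\ge\frac{q_j\delta_j^2}2
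     \Bigl(-B_1-\sum_{n\ge2}n^2|B_n|\Bigr)(1-\cos2\pi q_j\theta).
\end{equation*}
The middle factor is at least $\varepsilon_j$ by Lemma~\ref{lem:harmonics}, because
$2+\sigma_j>1$. By Theorem~\ref{thm:red}(4), $\xi_j$ is the unique minimal
$(p_j,q_j)$-orbit. This proves Theorem~\ref{thm:main}, given
Theorem~\ref{thm:red}.\qed

\section{Proof of Theorem~\ref{thm:red}}\label{sec:red proof}

We work with configurations $\bt=(t_k)$ in the coordinate of Lemma~\ref{lem:excess}.
The \emph{phase} of $\bt$ is the mean $\theta$ of the $q$-periodic sequence
$t_k-kp/q$. The vector $s\in\C^q$ with entries $s_k=t_{k+1}-t_k-\omega$ has mean
$\delta$.

\subsection{Step 1: critical points at fixed phase}

We show that \emph{for each $\theta\in\T_{1-1/q}$, the restriction of $W$ to the
configurations of phase $\theta$ has exactly one critical point $\bt(\theta)$ with
$|s|\le q^{-3}$.}

Put $\theta_k=\theta+kp/q$. For any $s\in\C^q$, let $w=w(s)\in\C^q$ be the solution
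of
\begin{equation*}
  w_{k+1}-w_k=s_k-\bar s,\qquad\bar w=0 .
\end{equation*}
It is linear in $s$. Two of its entries differ by a sum of at most $q/2$ increments,
so $|w|\le q|s|$. The formula $t_k=\theta_k+w_k(s)$ parametrizes the configurations
of phase $\theta$ by the hyperplane $\bar s=\delta$. On this hyperplane $W=Q+R$,
where
\begin{equation*}
  b_k=1+f_1(\theta_k),\qquad
  Q(s)=\sum_k\frac{s_k^2}{2b_k},\qquad
  R(s)=\sum_kE\bigl(\theta_k+w_k(s),s_k\bigr)-Q(s).
\end{equation*}
We have $|b_k-1|\le1/10$, and $\bar b=\langle1+f_1\rangle_q(\theta)$ because $p$ and
$q$ are coprime.

The function $R$ is holomorphic on the whole polydisc $|s|<\frac12q^{-2}$, since
$|\Im\theta|+|w|+|s|<1$ there. By \eqref{eq:E approx}, $|R(s)|\lesssim q^2|s|^3$.
Let $\rho\le q^{-3}$. Cauchy's estimates from the polydisc of radius $3\rho$ give
\begin{equation}\label{eq:R}
  |\nabla R|\lesssim q^2\rho^2,\qquad
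  \operatorname{Lip}(\nabla R)\lesssim q^2\rho
  \qquad\text{on }\ |s|\le\rho .
\end{equation}

A point $s$ is critical for $Q+R$ on the hyperplane if and only if $\bar s=\delta$
and $s_k/b_k+\partial_kR(s)$ has a value $\kappa$ independent of $k$. Then
$s=\kappa b-b\nabla R(s)$, and taking means determines $\kappa$. So the critical
points are exactly the fixed points of
\begin{equation*}
  \Psi(s)=s^0+\frac{\overline{b\nabla R(s)}}{\bar b}\,b-b\nabla R(s),
  \qquad s^0=\frac{\delta}{\bar b}\,b .
\end{equation*}
Here $|s^0|\le\frac{11}9|\delta|$. By \eqref{eq:R}, for $q$ large and
$2|\delta|\le\rho\le q^{-3}$, the map $\Psi$ sends the polydisc $|s|\le\rho$ into
itself with Lipschitz constant $O(1/q)$. It therefore has a unique fixed point with
$|s|\le q^{-3}$, as claimed. Taking $\rho=2|\delta|$, we get
\begin{equation}\label{eq:s}
  |s|\le2|\delta|,\qquad|s-s^0|\lesssim q^2\delta^2,\qquad
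  |t_k(\theta)-\theta_k|\le2q|\delta| .
\end{equation}
The fixed point is the uniform limit of $\Psi^n(0)$. Hence $\bt(\theta)$ is
holomorphic in $(\theta,\phi)$, and it is real when $\theta$ and $\phi$ are real.

\subsection{Step 2: the reduced action and the orbit}

Define $A(\theta)=W(\bt(\theta))$. The vector $s^0/b$ is constant and $s-s^0$ has
mean zero, so $Q(s)=Q(s^0)+Q(s-s^0)$. By \eqref{eq:s},
\begin{equation*}
  A(\theta)=Q(s^0)+Q(s-s^0)+R(s)
   =\frac{q\delta^2}{2\bar b}+O(q^5\delta^4)+O(q^2|\delta|^3),
\end{equation*}
which is \eqref{eq:A approx}.

The three affine bijections
\begin{equation}\label{eq:symmetries}
  (t_k)\mapsto(t_k+1),\qquad(t_k)\mapsto(t_{k+1}),\qquad(t_k)\mapsto(-t_{-k})
\end{equation}
preserve $|s|$ and $W$; for the third, use \eqref{eq:E sym}. They send the phase
$\theta$ to $\theta+1$, $\theta+p/q$ and $-\theta$, respectively. By uniqueness they
send $\bt(\theta)$ to $\bt(\theta+1)$, $\bt(\theta+p/q)$ and $\bt(-\theta)$. As $1$
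and $p/q$ generate $q^{-1}\Z$, the function $A$ is even and $1/q$-periodic. This
proves (1).

Since $\bt(\theta)$ is critical at fixed phase, the partial derivatives
$\partial W/\partial t_k$ are all equal there. Since
$\sum_{k=0}^{q-1}\partial_\theta t_k=q$, their common value is $\dot A(\theta)/q$.
By Lemma~\ref{lem:excess}, with $x_k=u(t_k(\theta))$, this reads
\begin{equation}\label{eq:pseudo}
  \dot u(t_k)\bigl[2x_k-x_{k+1}-x_{k-1}+\dot V(x_k)\bigr]=\dot A(\theta)/q .
\end{equation}
Evenness gives $\dot A(0)=0$. So $\xi=\bigl(u(t_k(0))\bigr)_k$ is an orbit, which
lies in $\T_{1/2}$ by \eqref{eq:s}. Its action is $A(0)+\lambda p$, which proves (2).

\subsection{Step 3: the Lyapunov exponent}

At $\theta=0$, put
\begin{equation*}
  \zeta_k=\partial_\theta t_k,\qquad v_k=\partial_\theta x_k=\dot u(t_k)\zeta_k,\qquad
  c_k=\frac1{v_kv_{k+1}},\qquad\mu=\frac{\ddot A(0)}q .
\end{equation*}
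These sequences are $q$-periodic and $\sum_{k=0}^{q-1}\zeta_k=q$. Cauchy's estimate
on $|\theta|\le1/2$, applied to \eqref{eq:s} and \eqref{eq:A approx}, gives
\begin{equation}\label{eq:zeta}
  \zeta_k=1+O(q|\delta|),\qquad c_k=1+O(\|\dot\phi\|+q|\delta|),\qquad
  |\ddot A(0)|\lesssim q\delta^2 .
\end{equation}
Differentiate \eqref{eq:pseudo} at $\theta=0$, where the bracket vanishes, and
multiply by $\zeta_k$:
\begin{equation}\label{eq:v}
  \bigl(2+\ddot V(x_k)\bigr)v_k^2=v_kv_{k+1}+v_{k-1}v_k+\mu\zeta_k .
\end{equation}

The linearization of \eqref{eq:EL} along $\xi$ is
$X_{k+1}+X_{k-1}=(2+\ddot V(x_k))X_k$. Substitute $X_k=v_k\eta_k$ and
$z_k=v_{k-1}v_k(\eta_k-\eta_{k-1})$. After multiplication by $v_k$ and use of
\eqref{eq:v}, the equation becomes
\begin{equation*}
  z_{k+1}=z_k+\mu\zeta_k\eta_k,\qquad\eta_{k+1}=\eta_k+c_kz_{k+1}.
\end{equation*}
The substitution is invertible and $q$-periodic, so $\du\sF^q$ is conjugate to
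\begin{equation*}
  P=P_{q-1}\cdots P_0,\qquad P_k=(\id+c_kN)(\id+\mu\zeta_kN^\top),\qquad
  N=\begin{pmatrix}0&1\\0&0\end{pmatrix}.
\end{equation*}
Expand this product. A nonempty word in $N$ and $N^\top$ has trace $1$ if it
alternates and has even length, and trace $0$ otherwise. The words of length $2$
contribute $\mu\sum\zeta_k\sum c_k=\ddot A(0)\sum c_k$ to $\tr P$. Those of length
$2n$ contribute at most $Y^n$ in absolute value, where, by \eqref{eq:zeta},
\begin{equation*}
  Y=|\mu|\sum_k|\zeta_k|\sum_k|c_k|\lesssim q|\ddot A(0)|\lesssim q^2\delta^2 .
\end{equation*}
Since $\det P=1$,
\begin{equation*}
  \det(P-\id)=2-\tr P=-\ddot A(0)\sum_kc_k+O(Y^2)
   =-q\ddot A(0)\bigl(1+O(\|\dot\phi\|+q|\delta|)\bigr).
\end{equation*}
This proves (3).

\subsection{Step 4: minimality}

Let $\phi$ be real. Then $A$ and $\xi$ are real by Step~1. The map $u$ is a
diffeomorphism of $\R$, so Lemma~\ref{lem:excess} applies to every real
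configuration. By \eqref{eq:E pos} and invariance under integer translations, $W$
attains its minimum over the real configurations. Any minimizer $\bt$ satisfies
\begin{equation*}
  \tfrac14|s|^2\le W(\bt)\le A(0)\le q\delta^2,
\end{equation*}
so that $|s|\le2\sqrt q\,|\delta|\le q^{-3}$. By the uniqueness in Step~1,
$\bt=\bt(\theta)$, where $\theta\in\R$ is the phase of $\bt$. Then
$A(\theta)\le A(0)$, and the hypothesis in (4) forces $\theta\in q^{-1}\Z$. Thus
$\bt$ is obtained from $\bt(0)$ by the first two maps in \eqref{eq:symmetries} and
their inverses, and it represents the orbit $\xi$. This proves (4) and completes the
proof of Theorem~\ref{thm:red}.\qed

\appendix

\section{Products in the Fourier-weighted norm}

\begin{lemma}\label{lem:product}
  For $1$-periodic functions $h_1,\dots,h_n$ we have
  $\|h_1\cdots h_n\|\le\prod_i\|h_i\|$. If $\|h_i\|\le\rho$ and $[h_i]\le K$ for all
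  $i$, then $[h_1\cdots h_n]\le n^4K\rho^{n-1}$.
\end{lemma}

\begin{proof}
  Put $H_i(k)=|(\widehat{h_i})_k|\,\eu^{2\pi|k|}$. By the triangle inequality,
  \begin{equation*}
    \bigl|(\widehat{h_1\cdots h_n})_k\bigr|\,\eu^{2\pi|k|}
      \le\sum_{k_1+\dots+k_n=k}H_1(k_1)\cdots H_n(k_n).
  \end{equation*}
  Summing over $k$ gives the first claim. For the second, let $k\ne0$. In every term
  some index $i$ has $|k_i|\ge|k|/n$, and then $H_i(k_i)\le Kn^3|k|^{-3}$. For each of
  the $n$ choices of $i$, the sum over the other frequencies is at most
  $\rho^{n-1}$.
\end{proof}

\end{document}
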